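\documentclass[english]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\R{\mathbb R}
\newcommand\dt{\,dt}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator\BV{BV}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title[Weak and variational solutions]{A short proof of the equivalence of weak and variational solutions to parabolic problems of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that weak and variational solutions to the Cauchy-Dirichlet problem for parabolic equations of linear growth coincide, with no assumption on the time derivative. Elenius proved this for differentiable integrands and for a class of $1$-homogeneous ones. Our argument needs neither differentiability nor homogeneity. The Hahn-Banach theorem produces the vector field of a weak solution directly from the variational inequality, and a local energy inequality shows that it has the required properties.
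\end{abstract}
\maketitle

\section{Introduction}
We are concerned with the Cauchy-Dirichlet problem
\begin{equation}\label{PDE}
\begin{cases}
\partial_tu-\div\big(D_\xi f(x,Du)\big)=0&\text{in }\Omega_T=\Omega\times(0,T),\\
u=g&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\R^n$, where $f(x,\xi)$ is convex and grows linearly in $\xi$. The basic example is the total variation flow, for which $f(x,\xi)=|\xi|$. Since $Du$ is only a measure and $f$ may have corners, the equation needs an interpretation.

Two interpretations are in common use. Variational solutions, which originate with Lichnewsky and Temam \cite{LT}, are defined by an inequality between the energy of $u$ and that of a comparison map; see \cite{BDS,BDSS} for their existence theory. Weak solutions come with a bounded vector field $z$ that stands for $D_\xi f(x,Du)$ and is tied to $Du$ by the pairing of Anzellotti \cite{Anz}; see \cite{ACM}. Kinnunen and Scheven \cite{KS} showed that the two notions agree for the total variation flow when $\partial_tu\in L^2(\Omega_T)$. They use convex duality on each time slice, and the Hahn-Banach theorem to make $z$ measurable in time. For general integrands and time-independent boundary data, G\'orny and Maz\'on \cite{GM} constructed weak solutions by Fenchel-Rockafellar duality.

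Elenius \cite{E} introduced two formulations of weak solution in which $\partial_tu$ does not appear. He proved that they are equivalent and imply the variational inequality \cite[Theorem 5.3]{E}. He obtained the converse when $f$ is differentiable in $\xi$ and its recession function is differentiable off the origin \cite[Proposition 5.5]{E}, and when $f$ is $1$-homogeneous and differentiable off the origin \cite[Corollary 6.5]{E}. These proofs rest on two area-strict approximation schemes for parabolic $\BV$ functions, Reshetnyak's continuity theorem and a differentiation formula for functionals of measures. The homogeneous case also requires an existence theorem, a stability theorem and a comparison principle.

Our aim is to prove the equivalence without any of these tools. The result, Theorem \ref{main}, holds for every integrand satisfying the standing assumptions of \cite{E}. It therefore contains the three statements above, and also covers integrands such as $|\xi_1|+\dots+|\xi_n|$ and $|\xi|+\sqrt{1+|\xi|^2}$. Apart from the Hahn-Banach theorem, we use only textbook facts about $\BV$ functions.

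The proof rests on two observations. First, the time terms in the variational inequality look quadratic in the comparison map, but they are affine. So the inequality says that an affine functional lies below a convex one, and the Hahn-Banach theorem gives a solution $z$ of $\partial_tu=\div z$ together with a global energy inequality. Second, any such $z$ satisfies the opposite energy inequality locally, up to the boundary. To see this we average the equation over $(t-h,t+h)$ and test it with a cut-off of $u$ itself, so that $u$ never has to be regularized in time inside the functional. The defect in the energy balance is thus nonnegative and has nonpositive total mass. Hence it vanishes, which is what the definition of a weak solution asks for. The same local estimate gives the converse implication.

Several ingredients have a history. Describing a gradient flow by the vanishing of a nonnegative Fenchel defect is the principle of Brezis and Ekeland \cite{BE} and Nayroles \cite{N}. The Hahn-Banach theorem is applied to evolutionary inequalities in a related way for energy-variational solutions \cite{EL}. Averaging in time with an even kernel is a classical device for the energy equality of the Navier-Stokes equations \cite{S}. Lemma \ref{static} is known from \cite{Anz,BS,GM}, and we include a direct proof.

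Section \ref{prelim} fixes the setting, Section \ref{energy} contains the local energy inequality, and Section \ref{equiv} proves the equivalence.

\section{Preliminaries}\label{prelim}
We write $\Omega_\tau=\Omega\times(0,\tau)$, $\Sigma_\tau=\partial\Omega\times(0,\tau)$ and $\Sigma=\Sigma_T$. The measures $dx$, $d\mathcal H^{n-1}$, $dx\,dt$ and $d\mathcal H^{n-1}dt$ are usually omitted from integrals. On $\partial\Omega$ and $\Sigma$, a $\BV$ function stands for its trace. The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

\subsection{Functions of bounded variation}
For $w\in\BV(\Omega)$, let $Dw=\nabla w\,\mathcal L^n+D^sw$ be the Lebesgue decomposition. A sequence $w_j$ converges strictly to $w$ if $w_j\to w$ in $L^1(\Omega)$ and $|Dw_j|(\Omega)\to|Dw|(\Omega)$. We need two facts from \cite{AFP}.
\begin{enumerate}[(B1)]
\item The trace operator $\BV(\Omega)\to L^1(\partial\Omega)$ is bounded, and it is continuous under strict convergence \cite[Theorems 3.87 and 3.88]{AFP}.
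\item Every $w\in\BV(\Omega)\cap L^2(\Omega)$ has an extension $\bar w\in\BV(\R^n)\cap L^2(\R^n)$ with $|D\bar w|(\partial\Omega)=0$. This is the extension by local reflections of \cite[Proposition 3.21]{AFP}; reflections preserve square integrability. The standard mollifications $\rho_\epsilon*\bar w$ then converge to $w$ strictly in $\Omega$ \cite[Proposition 3.7]{AFP}.
\end{enumerate}

\subsection{Function of a measure}\label{integrand}
As in \cite{E}, $f:\Omega\times\R^n\to[0,\infty)$ is a Carath\'eodory function, convex in $\xi$ for a.e.\ $x$, with
\[
\lambda|\xi|\le f(x,\xi)\le\Lambda(1+|\xi|)
\]
for some $\lambda,\Lambda>0$. The recession function
\[
f^\infty(x,\xi)=\lim_{y\to x,\ \xi'\to\xi,\ s\to0^+}sf(y,\xi'/s)
\]
is assumed to exist on $\overline\Omega\times(\R^n\setminus\{0\})$, and to be jointly continuous and even in $\xi$. With $f^\infty(x,0)=0$, it is $1$-homogeneous and at most $\Lambda|\xi|$. We put $\beta=f^\infty(\cdot,\nu_\Omega)$ on $\partial\Omega$, where $\nu_\Omega$ is the unit normal. For $w\in\BV(\Omega)$ we define the measures
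\[
f^\infty(D^sw)=f^\infty\Big(x,\frac{dD^sw}{d|D^sw|}\Big)|D^sw|,
\qquad
f(Dw)=f(x,\nabla w)\,\mathcal L^n+f^\infty(D^sw).
\]

The conjugate $f^*(x,z)=\sup_\xi(z\cdot\xi-f(x,\xi))$ is at least $-\Lambda$. It satisfies Fenchel's inequality $z\cdot\xi\le f(x,\xi)+f^*(x,z)$, with equality exactly when $z$ lies in the subdifferential $\partial_\xi f(x,\xi)$. Applying this inequality to $\pm\xi/s$, multiplying by $s$ and letting $s\to0^+$, we get
\begin{equation}\label{polar}
f^*(x,z)<\infty\quad\Longrightarrow\quad|z\cdot\xi|\le f^\infty(x,\xi)\ \text{ for all }\xi\in\R^n.
\end{equation}

\subsection{Parabolic function spaces}
The space $L^1_{w^*}(0,T;\BV(\Omega))$ consists of the weakly$^*$ measurable maps $w:(0,T)\to\BV(\Omega)$ whose norm is integrable. For such $w$, we regard $\nabla w$ and the trace of $w$ as integrable functions on $\Omega_T$ and $\Sigma$, as usual. We set
\[
\mathcal U=L^1_{w^*}(0,T;\BV(\Omega))\cap L^\infty(0,T;L^2(\Omega)).
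\]
A \emph{comparison map} is a function $v\in\mathcal U\cap C([0,T];L^2(\Omega))$ with $\partial_tv\in L^2(\Omega_T)$. It is a \emph{Sobolev comparison map} if also $v\in L^1(0,T;W^{1,1}(\Omega))$. We denote by $\mathcal T$ the space of Sobolev comparison maps that vanish for $t$ near $0$ and $T$.

Fix a nondecreasing $H\in C^\infty(\R)$ with $H=0$ on $(-\infty,1]$ and $H=1$ on $[2,\infty)$. For $0\le a<b\le T$, the cut-off functions
\[
\chi_k^{a,b}(t)=H(k(t-a))\,H(k(b-t))
\]
belong to $C_0^\infty(a,b)$ and increase to $1$ on $(a,b)$ as $k\to\infty$. For large $k$, the derivative equals $kH'(k(t-a))-kH'(k(b-t))$. Hence, for $y\in L^1(a,b)$ and $y_a,y_b\in\R$,
\begin{equation}\label{cutoff}
\lim_{k\to\infty}\int_a^b(\chi_k^{a,b})'\,y\dt=y_a-y_b
\quad\text{if}\quad
\lim_{h\to0}\frac1h\Big(\int_a^{a+h}|y-y_a|\dt+\int_{b-h}^b|y-y_b|\dt\Big)=0.
\end{equation}
By a Lebesgue point of $u\in\mathcal U$ we mean a Lebesgue point of the map $u:(0,T)\to L^2(\Omega)$. Almost every time is such a point.

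\subsection{Definition of variational and weak solutions}
The data are $g\in L^1_{w^*}(0,T;\BV(\Omega))$ and $u_0\in L^2(\Omega)$. For $u,w\in\mathcal U$ and a comparison map $v$, we abbreviate
\begin{align*}
F(w)(t)&=f(Dw(t))(\Omega)+\int_{\partial\Omega}\beta\,|g(t)-w(t)|,\\
N_\tau(v)&=\iint_{\Omega_\tau}\partial_tv\,(v-u)+\tfrac12\|v(0)-u_0\|^2-\tfrac12\|(v-u)(\tau)\|^2.
\end{align*}
Note that $0\le F(w)\in L^1(0,T)$. The next two definitions are those of \cite{E}.

\begin{definition}
We call $u\in\mathcal U$ a \emph{variational solution} of \eqref{PDE} if, for every comparison map $v$ and a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{VI}
\int_0^\tau F(u)\dt\le\int_0^\tau F(v)\dt+N_\tau(v).
\end{equation}
\end{definition}

\begin{definition}\label{weak}
We call $u\in\mathcal U$ a \emph{weak solution} of \eqref{PDE} if there is $z\in L^\infty(\Omega_T;\R^n)$ with the following properties.
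\begin{enumerate}[(W1)]
\item $z\in\partial_\xi f(x,\nabla u)$ a.e.\ in $\Omega_T$.
\item For all $\varphi\in\mathcal T$,
\[
\iint_{\Omega_T}(z\cdot\nabla\varphi-u\,\partial_t\varphi)\le\iint_\Sigma\beta\,\big(|\varphi+g-u|-|g-u|\big).
\]
\item For all $\varphi\in C_0^\infty(\Omega_T)$,
\[
\iint_{\Omega_T}\varphi\,df(Du)\dt+\iint_{\Omega_T}\varphi f^*(x,z)=\iint_{\Omega_T}\big(\tfrac12u^2\partial_t\varphi-u\,z\cdot\nabla\varphi\big).
\]
\item $\frac1h\int_0^h\|u(t)-u_0\|^2\dt\to0$ as $h\to0$.
\end{enumerate}
\end{definition}

By the equality case of Fenchel's inequality, (W1) implies
\begin{equation}\label{conjint}
f^*(x,z)=z\cdot\nabla u-f(x,\nabla u)\in L^1(\Omega_T).
\end{equation}

\section{A local energy inequality}\label{energy}
The results of this section do not assume that $u$ solves \eqref{PDE}. We start with a time-independent Gauss-Green inequality.

\begin{lemma}\label{static}
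Let $\zeta\in L^\infty(\Omega;\R^n)$ satisfy $|\zeta(x)\cdot\xi|\le f^\infty(x,\xi)$ for a.e.\ $x$ and all $\xi$. Suppose that $q\in L^2(\Omega)$ and $\gamma\in L^\infty(\partial\Omega)$ are such that
\[
\int_\Omega(q\phi+\zeta\cdot\nabla\phi)=\int_{\partial\Omega}\gamma\phi\qquad\text{for all }\phi\in C^\infty(\R^n).
\]
Then every $w\in\BV(\Omega)\cap L^2(\Omega)$ satisfies
\[
\Big|\int_{\partial\Omega}\gamma w-\int_\Omega(qw+\zeta\cdot\nabla w)\Big|\le f^\infty(D^sw)(\Omega).
\]
\end{lemma}

\begin{proof}
Let $\bar w$ be as in (B2), and write $D^s\bar w=e\,|D^s\bar w|$ with $|e|=1$. Choosing $\phi=w_\epsilon=\rho_\epsilon*\bar w$ gives
\begin{align*}
\Big|\int_{\partial\Omega}\gamma w_\epsilon-\int_\Omega\big(qw_\epsilon+\zeta\cdot(\rho_\epsilon*\nabla\bar w)\big)\Big|
&=\Big|\int_\Omega\zeta\cdot(\rho_\epsilon*D^s\bar w)\Big|\\
&\le\int_{\R^n}\int_\Omega\rho_\epsilon(x-y)f^\infty(x,e(y))\,dx\,d|D^s\bar w|(y).
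\end{align*}
As $\epsilon\to0$, we have $w_\epsilon\to w$ in $L^2(\Omega)$ and $\rho_\epsilon*\nabla\bar w\to\nabla w$ in $L^1(\Omega;\R^n)$. The traces converge in $L^1(\partial\Omega)$ by (B1) and (B2). The inner integral on the right is at most $\Lambda$. It tends to $f^\infty(y,e(y))$ for $y\in\Omega$, by continuity of $f^\infty$, and to $0$ for $y\notin\overline\Omega$. Since $|D^s\bar w|(\partial\Omega)=0$, dominated convergence finishes the proof.
\end{proof}

It is convenient to treat the normal component of $z$ on $\Sigma$ as a separate unknown.

\begin{definition}
A \emph{flux} for $u\in\mathcal U$ is a pair $(z,\sigma)\in L^\infty(\Omega_T;\R^n)\times L^\infty(\Sigma)$ such that $f^*(x,z)\in L^1(\Omega_\tau)$ for all $\tau<T$, $|\sigma|\le\beta$ a.e., and
\begin{equation}\label{flux}
\iint_{\Omega_T}(z\cdot\nabla\varphi-u\,\partial_t\varphi)=\iint_\Sigma\sigma\varphi\qquad\text{for all }\varphi\in\mathcal T.
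\end{equation}
\end{definition}

A flux determines two nonnegative functions, on $\Omega_T$ and $\Sigma$ respectively:
\[
G=f(x,\nabla u)+f^*(x,z)-z\cdot\nabla u,\qquad B=\beta|g-u|-\sigma(g-u).
\]
Let $\mathcal C$ be the space of restrictions to $\overline\Omega\times(0,T)$ of functions in $C_0^\infty(\R^n\times(0,T))$. It contains $C_0^\infty(\Omega_T)$ and $C_0^\infty(0,T)$. The \emph{energy defect} of the flux is the linear functional on $\mathcal C$ given by
\[
\mathcal E(\varphi)=\iint_{\Omega_T}\varphi\,df(Du)\dt+\iint_{\Omega_T}\big(\varphi f^*(x,z)+u\,z\cdot\nabla\varphi-\tfrac12u^2\partial_t\varphi\big)+\iint_\Sigma\varphi\,\big(\beta|g-u|-\sigma g\big).
\]
Thus (W1) says that $G=0$, and (W3) says that $\mathcal E=0$ on $C_0^\infty(\Omega_T)$. For $\theta\in C_0^\infty(0,T)$,
\begin{equation}\label{Etheta}
\mathcal E(\theta)=\int_0^T\theta F(u)\dt+\iint_{\Omega_T}\big(\theta f^*(x,z)-\tfrac12\theta'u^2\big)-\iint_\Sigma\theta\sigma g.
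\end{equation}
Finally, for $w\in\mathcal U$ we write $S_w(\varphi)=\iint_{\Omega_T}\varphi\,df^\infty(D^sw)\dt$.

\begin{proposition}\label{key}
Let $(z,\sigma)$ be a flux for $u\in\mathcal U$. Then every nonnegative $\varphi\in\mathcal C$ satisfies
\begin{equation}\label{defect}
0\le\mathcal E(\varphi)-\iint_{\Omega_T}\varphi G-\iint_\Sigma\varphi B\le2S_u(\varphi).
\end{equation}
Moreover, for every comparison map $v$ and every nonnegative $\theta\in C_0^\infty(0,T)$,
\begin{equation}\label{testv}
\iint_\Sigma\theta\sigma v\le\iint_{\Omega_T}\big(\theta z\cdot\nabla v-u\,\partial_t(\theta v)\big)+S_v(\theta).
\end{equation}
\end{proposition}

\begin{proof}
Extend all functions by zero for $t\notin(0,T)$, and set
\[
z_h(t)=\frac1{2h}\int_{t-h}^{t+h}z\,ds,\qquad
\sigma_h(t)=\frac1{2h}\int_{t-h}^{t+h}\sigma\,ds,\qquad
\Delta_hu(t)=\frac{u(t+h)-u(t-h)}{2h}.
\]
Let $t\in(h,T-h)$ be such that $t\pm h$ are Lebesgue points of $u$. We test \eqref{flux} with $\phi(x)\chi_k^{t-h,t+h}(s)$, where $\phi\in C^\infty(\R^n)$, and let $k\to\infty$. By \eqref{cutoff},
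\[
\int_\Omega\big(\Delta_hu(t)\,\phi+z_h(t)\cdot\nabla\phi\big)=\int_{\partial\Omega}\sigma_h(t)\,\phi.
\]
The bound $|z\cdot\xi|\le f^\infty(x,\xi)$ from \eqref{polar} passes to $z_h$, because $f^\infty$ does not depend on time.

Let $w\in\mathcal U$ vanish for $t$ near $0$ and $T$. For small $h$, we apply Lemma \ref{static} to $w(t)$ and integrate in time to obtain
\begin{equation}\label{averaged}
\Big|\iint_\Sigma\sigma_hw-\iint_{\Omega_T}\big(w\,\Delta_hu+z_h\cdot\nabla w\big)\Big|\le S_w(1).
\end{equation}
As $h\to0$, we have $z_h\to z$ and $\sigma_h\to\sigma$ boundedly and almost everywhere. Only the term with $\Delta_hu$ needs attention.

For $w=\theta v$ we have $S_w(1)=S_v(\theta)$ and $\partial_tw\in L^2(\Omega_T)$, so that
\[
\iint_{\Omega_T}w\,\Delta_hu=-\iint_{\Omega_T}u\,\Delta_hw\longrightarrow-\iint_{\Omega_T}u\,\partial_tw.
\]
This proves \eqref{testv}.

For $w=\varphi u$ we have $\nabla w=\varphi\nabla u+u\nabla\varphi$ and $S_w(1)=S_u(\varphi)$. Shifting time by $h$ in the term containing $u(t-h)$, and using the continuity of translations in $L^2$, we find
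\[
\iint_{\Omega_T}\varphi u\,\Delta_hu=-\iint_{\Omega_T}\frac{\varphi(t+h)-\varphi(t)}{2h}\,u(t)\,u(t+h)\longrightarrow-\frac12\iint_{\Omega_T}u^2\partial_t\varphi.
\]
Therefore \eqref{averaged} yields $|Q|\le S_u(\varphi)$ for
\[
Q=\iint_\Sigma\varphi\sigma u+\iint_{\Omega_T}\big(\tfrac12u^2\partial_t\varphi-u\,z\cdot\nabla\varphi-\varphi\,z\cdot\nabla u\big).
\]
By the definitions of $\mathcal E$, $G$ and $B$, the middle expression in \eqref{defect} equals $S_u(\varphi)-Q$. This proves \eqref{defect}.
\end{proof}

\section{Equivalence of weak and variational solutions}\label{equiv}
Fluxes will come from the Hahn-Banach theorem in the following form \cite[Theorem III.5]{RS}: a linear functional on a subspace that is dominated by a finite convex function on the whole space has a linear extension dominated by the same function.

\begin{lemma}\label{HB}
Let $V$ be a real vector space and $X$ a normed space. Let $A:V\to X$ and $\ell:V\to\R$ be linear, let $c\in\R$, and let $J:X\to\R$ be convex and bounded above on the unit ball. If
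\[
c+\ell(v)\le J(Av)\qquad\text{for all }v\in V,
\]
then there is $p\in X^*$ with $\ell=p\circ A$ and $c+\sup_X(p-J)\le0$.
\end{lemma}

\begin{proof}
If $Av=0$, then $c+s\ell(v)\le J(0)$ for all $s\in\R$, so $\ell(v)=0$. Hence $p(Av)=\ell(v)$ defines a linear functional on $A(V)$ with $p\le J-c$. Extend it to $X$ with the same bound. The extension is bounded above on the unit ball, and thus continuous.
\end{proof}

We record the two suprema that will occur. Let $\omega$ be a positive bounded measurable function of time, and let $L^1_\omega$ denote the $L^1$ space with weight $\omega$. Its dual is $L^\infty$, with the weighted pairing. For $z\in L^\infty(\Omega_T;\R^n)$, $\sigma\in L^\infty(\Sigma)$ and $a\in L^1(\Sigma)$,
\begin{align}
\sup_{\Phi\in L^1_\omega(\Omega_T;\R^n)}\iint_{\Omega_T}\omega\big(z\cdot\Phi-f(x,\Phi)\big)&=\iint_{\Omega_T}\omega f^*(x,z),\label{sup1}\\
\sup_{y\in L^1_\omega(\Sigma)}\iint_\Sigma\omega\big(\sigma y-\beta|a+y|\big)&=
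\begin{cases}
-\iint_\Sigma\omega\sigma a&\text{if }|\sigma|\le\beta\text{ a.e.},\\
\infty&\text{otherwise.}
\end{cases}\label{sup2}
\end{align}
In \eqref{sup1}, which is a special case of a theorem of Rockafellar \cite{R}, the inequality $\le$ is Fenchel's. For the converse, enumerate $\mathbb Q^n$ as $\xi_1=0,\xi_2,\dots$ The functions $\max_{j\le k}(z\cdot\xi_j-f(x,\xi_j))$ are at least $-\Lambda$ and increase a.e.\ to $f^*(x,z)$. Each has the form $z\cdot\Phi-f(x,\Phi)$ with $\Phi$ simple, so monotone convergence applies. For \eqref{sup2}, replace $y$ by $y-a$ and note that the supremum of $\iint_\Sigma\omega(\sigma y-\beta|y|)$ is $0$ if $|\sigma|\le\beta$ a.e., and $\infty$ otherwise.

We can now prove the main result. Condition (ii) is the second formulation of weak solution in \cite{E}.

\begin{theorem}\label{main}
Let $f$ be as in Section \ref{integrand}, $g\in L^1_{w^*}(0,T;\BV(\Omega))$ and $u_0\in L^2(\Omega)$. For $u\in\mathcal U$, the following are equivalent.
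\begin{enumerate}[(i)]
\item $u$ is a weak solution of \eqref{PDE}.
\item There is $z\in L^\infty(\Omega_T;\R^n)$ with $z\in\partial_\xi f(x,\nabla u)$ a.e.\ such that, for every Sobolev comparison map $v$ and a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{inter}
\int_0^\tau F(u)\dt+\iint_{\Omega_\tau}f^*(x,z)\le\iint_{\Omega_\tau}z\cdot\nabla v+\iint_{\Sigma_\tau}\beta|g-v|+N_\tau(v).
\end{equation}
\item $u$ is a variational solution of \eqref{PDE}.
\item Inequality \eqref{VI} holds for every Sobolev comparison map $v$ and a.e.\ $\tau\in(0,T)$.
\end{enumerate}
It makes no difference whether the exceptional set of times is allowed to depend on $v$.
\end{theorem}

\begin{proof}
Clearly (iii) implies (iv). By \eqref{conjint} and Fenchel's inequality, so does (ii). We show that (iv) implies (i), allowing the exceptional set to depend on $v$. Then we show that (i) implies \eqref{inter} and \eqref{VI} at every Lebesgue point $\tau$ of $u$.

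\medskip
\noindent\textbf{Proof that (iv) implies (i).}

\emph{Step 1: the initial values.} Take a time-independent $v\in C_0^\infty(\Omega)$ in \eqref{VI}. Since $F(u)\ge0$,
\[
\|v-u(\tau)\|^2\le\|v-u_0\|^2+2\int_0^\tau F(v)\dt\qquad\text{for a.e. }\tau.
\]
So the essential upper limit of $\|u(\tau)-u_0\|$ as $\tau\to0$ is at most $2\|v-u_0\|$. This can be made arbitrarily small, and (W4) follows.

\emph{Step 2: the flux.} For $v\in\mathcal T$ we have $v(0)=0$ and $\iint_{\Omega_\tau}v\,\partial_tv=\frac12\|v(\tau)\|^2$. The terms of $N_\tau(v)$ that are quadratic in $v$ therefore cancel:
\[
N_\tau(v)=\tfrac12\|u_0\|^2-\tfrac12\|u(\tau)\|^2+\langle u(\tau),v(\tau)\rangle-\iint_{\Omega_\tau}u\,\partial_tv.
\]
Integrate \eqref{VI} over $\tau\in(0,T)$. With $\omega(t)=T-t$, Fubini's theorem gives
\[
c+\iint_{\Omega_T}u\,\partial_t(\omega v)\le J(\nabla v,-v|_\Sigma)\qquad\text{for all }v\in\mathcal T,
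\]
where
\[
c=\int_0^T\omega F(u)\dt+\frac12\iint_{\Omega_T}u^2-\frac T2\|u_0\|^2,
\qquad
J(\Phi,y)=\iint_{\Omega_T}\omega f(x,\Phi)+\iint_\Sigma\omega\beta|g+y|.
\]
The functional $J$ is convex and has at most linear growth on $X=L^1_\omega(\Omega_T;\R^n)\times L^1_\omega(\Sigma)$. We apply Lemma \ref{HB} with $V=\mathcal T$ and $Av=(\nabla v,-v|_\Sigma)$, and represent $p$ by a pair $(z,\sigma)\in L^\infty(\Omega_T;\R^n)\times L^\infty(\Sigma)$. The identity $\ell=p\circ A$ reads
\[
\iint_{\Omega_T}u\,\partial_t(\omega v)=\iint_{\Omega_T}z\cdot\nabla(\omega v)-\iint_\Sigma\sigma\,\omega v.
\]
This is \eqref{flux}, because $v\mapsto\omega v$ maps $\mathcal T$ onto itself. By \eqref{sup1} and \eqref{sup2}, the inequality in Lemma \ref{HB} says that $|\sigma|\le\beta$ a.e.\ and
\begin{equation}\label{global}
c+\iint_{\Omega_T}\omega f^*(x,z)-\iint_\Sigma\omega\sigma g\le0.
\end{equation}
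In particular $\omega f^*(x,z)\in L^1(\Omega_T)$, so $(z,\sigma)$ is a flux for $u$.

\emph{Step 3: the defect vanishes.} Let $\theta_k=\omega\chi_k^{0,T}$. Apply \eqref{cutoff} to $y=\omega\|u\|^2$. Since $u$ is bounded in $L^2(\Omega)$ and satisfies (W4), we may take $y_0=T\|u_0\|^2$ and $y_T=0$. Hence
\[
\iint_{\Omega_T}\theta_k'u^2\longrightarrow T\|u_0\|^2-\iint_{\Omega_T}u^2.
\]
By \eqref{Etheta} and dominated convergence, $\mathcal E(\theta_k)$ converges to the left-hand side of \eqref{global}. On the other hand, \eqref{defect} gives
\[
0\le\iint_{\Omega_T}\theta_kG+\iint_\Sigma\theta_kB\le\mathcal E(\theta_k).
\]
It follows that $\mathcal E(\theta_k)\to0$ and, by monotone convergence, that $G=0$ and $B=0$ a.e.

Now $G=0$ is (W1). From $B=0$ and $|\sigma|\le\beta$ we get
\[
\sigma\varphi=\sigma(\varphi+g-u)-\beta|g-u|\le\beta\big(|\varphi+g-u|-|g-u|\big),
\]
so \eqref{flux} implies (W2). Finally, given $\varphi\in C_0^\infty(\Omega_T)$, there is $C$ such that $C\theta_k\pm\varphi\ge0$ for all large $k$. By \eqref{defect}, $\mathcal E$ is nonnegative on nonnegative functions, so $|\mathcal E(\varphi)|\le C\mathcal E(\theta_k)\to0$. This is (W3).

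\medskip
\noindent\textbf{Proof that (i) implies (ii) and (iii).} Let $z$ be as in Definition \ref{weak}.

\emph{Step 4: the flux.} Condition (W2) is the hypothesis of Lemma \ref{HB} with $V=\mathcal T$, $X=L^1(\Sigma)$, $A\varphi=\varphi|_\Sigma$ and
\[
\ell(\varphi)=\iint_{\Omega_T}(z\cdot\nabla\varphi-u\,\partial_t\varphi),\qquad
J(y)=\iint_\Sigma\beta|g-u+y|,\qquad c=J(0).
\]
We obtain $\sigma\in L^\infty(\Sigma)$ satisfying \eqref{flux}. By \eqref{sup2} with weight $1$, we have $|\sigma|\le\beta$ a.e.\ and $\iint_\Sigma B\le0$. Together with \eqref{conjint}, this shows that $(z,\sigma)$ is a flux with $B=0$ and $G=0$.

\emph{Step 5: the defect vanishes.} Let $0\le\theta\in C_0^\infty(0,T)$. Choose $\eta_j\in C_0^\infty(\Omega)$ with $0\le\eta_j\le1$ and $\eta_j\to1$ pointwise in $\Omega$. By (W3), $\mathcal E(\theta\eta_j)=0$. Hence \eqref{defect} and dominated convergence give
\[
0\le\mathcal E(\theta)=\mathcal E\big(\theta(1-\eta_j)\big)\le2S_u\big(\theta(1-\eta_j)\big)\longrightarrow0.
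\]

\emph{Step 6: the inequalities.} Let $v$ be any comparison map. We insert $\mathcal E(\theta)=0$ in \eqref{Etheta}, estimate $\sigma g\le\beta|g-v|+\sigma v$, and use \eqref{testv}. The result is
\begin{align*}
\int_0^T\theta F(u)\dt+\iint_{\Omega_T}\theta f^*(x,z)
&\le\iint_{\Omega_T}\theta z\cdot\nabla v+S_v(\theta)+\iint_\Sigma\theta\beta|g-v|\\
&\quad+\iint_{\Omega_T}\big(\tfrac12\theta'u^2-u\,\partial_t(\theta v)\big).
\end{align*}
Since $\iint_{\Omega_T}\partial_t(\theta v^2)=0$, the last integral equals
\[
\iint_{\Omega_T}\theta\,\partial_tv\,(v-u)+\frac12\int_0^T\theta'\,\|v-u\|^2\dt.
\]
Take $\theta=\chi_k^{0,\tau}$, where $\tau$ is a Lebesgue point of $u$, and let $k\to\infty$. By \eqref{cutoff}, (W4) and the continuity of $v$ in $L^2(\Omega)$, this expression tends to $N_\tau(v)$. We arrive at
\[
\int_0^\tau F(u)\dt+\iint_{\Omega_\tau}f^*(x,z)\le\iint_{\Omega_\tau}z\cdot\nabla v+\int_0^\tau f^\infty(D^sv)(\Omega)\dt+\iint_{\Sigma_\tau}\beta|g-v|+N_\tau(v).
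\]
If $v$ is a Sobolev comparison map, then $D^sv=0$ and this is \eqref{inter}. For general $v$, Fenchel's inequality $z\cdot\nabla v\le f(x,\nabla v)+f^*(x,z)$ turns it into \eqref{VI}.
\end{proof}

\begin{remark}
If $f(x,\cdot)$ is differentiable for a.e.\ $x$, then (W1) forces $z=D_\xi f(x,\nabla u)$, as in \cite[Proposition 5.5]{E}.

In general, (i) and (ii) hold with the same vector fields. Step 6 shows one direction. Conversely, suppose that (ii) holds with a field $\tilde z$. In Step 2, integrate \eqref{inter} instead of \eqref{VI}, so that $f(x,\Phi)$ is replaced by $\tilde z\cdot\Phi-f^*(x,\tilde z)$ in $J$. The corresponding supremum in \eqref{sup1} is finite only for $z=\tilde z$, and then has the same value as before. So the flux obtained has $z=\tilde z$, and Step 3 is unchanged.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP}
L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, Oxford, 2000.

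\bibitem{ACM}
F.~Andreu, V.~Caselles, and J.~M.~Maz\'on, \emph{Parabolic quasilinear equations minimizing linear growth functionals}, Progress in Mathematics 223, Birkh\"auser, Basel, 2004.

\bibitem{Anz}
G.~Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} (4) 135:293--318, 1983.

\bibitem{BS}
L.~Beck and T.~Schmidt, Convex duality and uniqueness for $\BV$-minimizers, \emph{J. Funct. Anal.} 268(10):3061--3107, 2015.

\bibitem{BDSS}
V.~B\"ogelein, F.~Duzaar, L.~Sch\"atzler, and C.~Scheven, Existence for evolutionary problems with linear growth by stability methods, \emph{J. Differential Equations} 266(11):7709--7748, 2019.

\bibitem{BDS}
V.~B\"ogelein, F.~Duzaar, and C.~Scheven, The total variation flow with time dependent boundary values, \emph{Calc. Var. Partial Differential Equations} 55(4):Art.~108, 2016.

\bibitem{BE}
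H.~Brezis and I.~Ekeland, Un principe variationnel associ\'e \`a certaines \'equations paraboliques. Le cas ind\'ependant du temps, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 282:A971--A974, 1976.

\bibitem{EL}
T.~Eiter and R.~Lasarzik, Existence of energy-variational solutions to hyperbolic conservation laws, arXiv:2211.12307, 2022.

\bibitem{E}
T.~Elenius, Characterizations and properties of solutions to parabolic problems of linear growth, arXiv:2505.16747, 2025.

\bibitem{GM}
W.~G\'orny and J.~M.~Maz\'on, A duality-based approach to gradient flows of linear growth functionals, \emph{Publ. Mat.} 69(2):341--365, 2025.

\bibitem{KS}
J.~Kinnunen and C.~Scheven, On the definition of solution to the total variation flow, \emph{Calc. Var. Partial Differential Equations} 61(1):Paper No.~40, 2022.

\bibitem{LT}
A.~Lichnewsky and R.~Temam, Pseudosolutions of the time-dependent minimal surface problem, \emph{J. Differential Equations} 30(3):340--364, 1978.

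\bibitem{N}
B.~Nayroles, Deux th\'eor\`emes de minimum pour certains syst\`emes dissipatifs, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 282:A1035--A1038, 1976.

\bibitem{RS}
M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics I: Functional analysis}, revised edition, Academic Press, New York, 1980.

\bibitem{R}
R.~T.~Rockafellar, Integrals which are convex functionals, \emph{Pacific J. Math.} 24:525--539, 1968.

\bibitem{S}
J.~Serrin, The initial value problem for the Navier-Stokes equations, in \emph{Nonlinear Problems}, University of Wisconsin Press, Madison, 69--98, 1963.

\end{thebibliography}
\end{document}
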